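\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Conn}{Conn}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Connections and the determinant line bundle]{Connections, the determinant line bundle and a
theorem of Biswas and Hurtubise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas and Hurtubise identified the moduli space of stable bundles with connection on a compact Riemann
surface with the space of connections on the determinant line bundle. Their map takes the unitary
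connections to the Quillen connection, and it is both holomorphic and symplectic. We give a short proof of
this theorem, in every degree. The symplectic identity is proved first, and holomorphicity follows from it
by linear algebra. The curvature of the Quillen metric is computed from its definition, without a local
index theorem or an anomaly formula. The versions for Tyurin families and for framed bundles follow from a
single statement about pullbacks.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is a theorem of Biswas and Hurtubise \cite{BH1}, which relates connections on
vector bundles over a Riemann surface to connections on a line bundle over their moduli space. Our aim is
to prove it directly from the definitions of the objects involved.

Let $\cM$ be the moduli space of stable bundles of rank $r$ and degree $d$ on a compact Riemann surface $X$.
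The first space in the theorem is the moduli space $\phi:\cC\to\cM$ of such bundles together with a
connection, which has a prescribed logarithmic pole when $d\neq 0$. It is a $T^*\cM$--torsor, and it carries
the holomorphic symplectic form $\Omega_\cC$ of Atiyah--Bott and Goldman \cite{AB}, \cite{Go}. The unitary
connections of Narasimhan and Seshadri \cite{NS} form a $C^\infty$ section $\beta$ of $\phi$.

The second space is the $T^*\cM$--torsor $\Conn(\cL)$ whose local holomorphic sections are the holomorphic
connections on the determinant line bundle $\cL$ over $\cM$. It too has a holomorphic symplectic form
$\Omega_\cL$, and the Quillen metric \cite{Qu} gives it a $C^\infty$ section $\gamma$. Neither $\beta$ nor
$\gamma$ is holomorphic. The theorem says that, nevertheless, the map
$$
F:\cC\longrightarrow\Conn(\cL),\qquad \beta(E)+\theta\longmapsto\gamma(E)+2r\cdot\theta
\qquad(\theta\in T^*_E\cM)
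$$
is biholomorphic, and that $F^*\Omega_\cL=2r\cdot\Omega_\cC$ (Theorem \ref{main}).

The proof goes as follows. Put $\omega=\beta^*\Omega_\cC$, and let $\lambda$ be the Liouville form of
$T^*\cM$, moved to $\cC$ by taking $\beta$ as the zero section. The product of two $(1,0)$--forms on a curve
is zero, and this gives $\Omega_\cC=\phi^*\omega+d\lambda$ (Lemma \ref{split}). Differentiating a heat trace
twice shows that $\gamma$ has curvature $2r\cdot\omega$ (Proposition \ref{curv}). Hence
$$
F^*\Omega_\cL=2r\cdot\phi^*\omega+2r\cdot d\lambda=2r\cdot\Omega_\cC .
$$
A holomorphic symplectic form determines the complex structure, so $F$ is holomorphic.

The proof in \cite{BH1} starts from two theorems of Biswas and Raghavendra \cite[Theorems 2.11 and 4.20]{BR},
which measure the failure of $\beta$ and $\gamma$ to be holomorphic. It then compares almost complex
structures, and treats the symplectic forms by a further argument. The variant for fixed determinant in
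\cite{BH3} also takes these two computations as input, while \cite{BH2} builds on \cite{BH1}. Here the
computation for $\beta$ and the comparison of almost complex structures are not needed, and the computation
for $\gamma$ is carried out in full. For algebraic treatments of the underlying isomorphism of torsors, see
\cite{BB}, \cite{Ma}.

The closest argument known to us is that of Hu \cite[Lemma 2.1]{Hu}, in degree zero. Hu also adds a $1$--form
to a Quillen connection and deduces holomorphicity from the type of the resulting curvature. That construction
allows unstable bundles, and so it uses an auxiliary metric. It relies on the curvature theorem of \cite{BGS}
and, to remove the choices, on the anomaly formula and the equivariant local index theorem. We use the
Narasimhan--Seshadri metric throughout, so there are no choices to remove. Moreover, with this metric all the
bundles are locally isometric, so only the leading heat coefficient has to be known. Apart from the
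constructions needed to state the theorem, we quote only the textbook properties of heat kernels listed in
Section \ref{heat}.

The individual ideas have precedents. Lemma \ref{split} is the usual description of a twisted cotangent
bundle; a related comparison of the Goldman and Liouville forms is in \cite[Theorem 6.1]{Ta}, and the analogue
for projective structures is in \cite{Lo}. The recovery of a complex structure from a symplectic form is
classical; see \cite[Proposition 2.5]{BDV}. Proposition \ref{curv} is a known form of Quillen's theorem
\cite{Qu}, \cite{BR}. Our proof of it is an elementary case of the transgression method of \cite{BF},
\cite{BGS}, carried out in a gauge where the metric is stationary to first order, as in \cite{ZT}.

In the last section $F$ is pulled back along an arbitrary holomorphic map to $\cM$ (Corollary \ref{pull}).
This gives the theorems of \cite{BH1} on Tyurin families and on framed bundles.

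\section{Two torsors for the cotangent bundle}

\subsection{Stable bundles and their connections}\label{moduli}

Throughout, $X$ is a compact connected Riemann surface of genus $g\geq 2$, with a point $x_0$ and an
arbitrary K\"ahler metric. Fix a $C^\infty$ complex vector bundle $V$ on $X$ of rank $r\geq 2$ and degree $d$.
For a complex manifold $Z$, we write $\Lambda=\sum p_j\,dz_j$ for the Liouville form on the holomorphic
cotangent bundle $T^*Z$. Tangent vectors are complex, of any type, and $vA$ is the derivative of $A$ along $v$.

For $1$--forms $a,b$ on $X$ with values in $\End(V)$, put
\begin{equation}\label{pair}
\langle a,b\rangle=\frac{\sqrt{-1}}{4\pi}\int_X\tr(a\wedge b)
\end{equation}
(see Remark \ref{norm} for the numerical factor). This pairing is skew-symmetric, and it vanishes when $a$
and $b$ are both of type $(1,0)$ or both of type $(0,1)$.

Locally on the moduli space $\cM$ of stable bundles of rank $r$ and degree $d$, the bundles can be written as
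$E_t=(V,P_t)$, where the Dolbeault operator $P_t$ depends holomorphically on $t$ \cite[Ch.~VII]{Ko}. Serre
duality identifies $\theta\in H^0(X,\End(E)\otimes K_X)$ with the covector
$v\mapsto\langle\theta,vP\rangle$ in $T^*_E\cM$.

Let $\cC$ be the moduli space of pairs $(E,D)$, where $E\in\cM$ and $D$ is a connection on $E$ which is
holomorphic off $x_0$ and logarithmic at $x_0$, with residue $-\frac dr\Id$. For $d=0$ there is no pole.
Addition of $\theta$ to $D$ makes $\phi:\cC\to\cM$ a holomorphic $T^*\cM$--torsor. A point of $\cC$ is
represented by a flat connection $A=P+D$ on $V$ over $X\setminus\{x_0\}$. Its polar part is a fixed scalar,
so in any $C^\infty$ family the derivatives $vA$ are smooth on all of $X$. The holomorphic symplectic form
$\Omega_\cC$ of \cite{AB}, \cite{Go} is given on any such family by
\begin{equation}\label{gold}
\Omega_\cC(v,w)=\langle vA,wA\rangle .
\end{equation}

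Let $\nu$ be the constant multiple of the area form with $\frac{\sqrt{-1}}{2\pi}\int_X\nu=\frac dr$. By the
theorem of Narasimhan and Seshadri \cite{NS}, \cite{Do}, each $E\in\cM$ has a Hermitian metric $h_E$ whose
Chern connection $B_E$ has curvature $\nu\cdot\Id$. This metric is unique up to a constant factor, and locally
on $\cM$ it can be chosen to depend smoothly on $E$. Let $\varrho$ be the squared norm of the section $1$ of
${\mathcal O}_X(x_0)$ for a metric of constant curvature. Then $\varrho^{-d/r}h_E$ is flat off $x_0$, with
Chern connection
\begin{equation}\label{ns}
P+D_E=B_E-\tfrac dr\,\partial\log\varrho\cdot\Id .
\end{equation}
So $D_E$ is the connection on $E$ with residue $-\frac dr\Id$ and unitary monodromy. Define
$$
\beta:\cM\longrightarrow\cC,\quad E\longmapsto(E,D_E),\qquad\text{and}\qquad\omega=\beta^*\Omega_\cC .
$$
The last term in \eqref{ns} is independent of $E$, so $\omega(v,w)=\langle vB,wB\rangle$. Consider the
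diffeomorphism
\begin{equation}\label{theta}
\theta:\cC\longrightarrow T^*\cM,\qquad(E,D)\longmapsto D-D_E ,
\end{equation}
and put $\lambda=\theta^*\Lambda$.

\begin{lemma}\label{split}
On $\cC$ we have $\Omega_\cC=\phi^*\omega+d\lambda$.
\end{lemma}

\begin{proof}
Let $v,w$ be commuting local vector fields on $\cC$. By \eqref{ns} we have $vA=vB+v\theta$. Since $\theta$ has
type $(1,0)$ on $X$, we have $\langle v\theta,w\theta\rangle=0$ and
$\lambda(v)=\langle\theta,vP\rangle=\langle\theta,vB\rangle$. Therefore
\begin{align*}
\Omega_\cC(v,w)&=\langle vB,wB\rangle+\langle v\theta,wB\rangle-\langle w\theta,vB\rangle\\
&=\phi^*\omega(v,w)+v(\lambda(w))-w(\lambda(v)).\qedhere
\end{align*}
\end{proof}

\subsection{Connections on the determinant line bundle}\label{det}

Let $L$ be a holomorphic line bundle on $Z$, and $\Conn(L)$ the $T^*Z$--torsor of connections on it. A
holomorphic frame $\sigma$ over $U\subset Z$ identifies $\Conn(L)|_U$ with $T^*U$, by
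$\nabla\mapsto\nabla\sigma/\sigma$. In this frame the tautological connection on the pullback of $L$ has
connection form $\Lambda$. Its curvature is the holomorphic symplectic form
\begin{equation}\label{liou}
\Omega_L=d\Lambda=\sum dp_j\wedge dz_j .
\end{equation}

Put $\chi=d-r(g-1)$. The determinant line bundle $\cL$ on $\cM$ has fibers
$$
\cL_E=\bigl(\det H^0(X,E)^*\otimes\det H^1(X,E)\bigr)^{\otimes r}\otimes(\det E_{x_0})^{\otimes\chi}.
$$
For $E=(V,P)$, use $h_E$ to form the Laplacians $\Delta_+=P^*P$ and $\Delta_-=PP^*$. Their kernels are
$H^0(X,E)$ and $H^1(X,E)$, which thereby get $L^2$ metrics. Let $\zeta(z)=\sum\mu^{-z}$, summed over the nonzero
eigenvalues of $\Delta_+$, and put $\det'\Delta_+=\exp(-\zeta'(0))$. The squared Quillen norm on $\cL_E$ is
$(\det'\Delta_+)^r$ times the squared norm induced by the $L^2$ metrics and by $h_E(x_0)$. Multiplying $h_E$ by a
constant $c$ multiplies it by $c^{-r\chi}c^{r\chi}=1$. It defines a $C^\infty$ metric on $\cL$ \cite{Qu},
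\cite[Theorem 1.6]{BGS}. The Chern connection of this metric is a $C^\infty$ section
$$
\gamma:\cM\longrightarrow\Conn(\cL),
$$
given in a holomorphic frame $\sigma$ by $\partial\log\|\sigma\|^2$.

\section{Curvature of the determinant line bundle}

\subsection{Heat kernels}\label{heat}

Write $\Pi_\pm$ for the orthogonal projection onto $\ker\Delta_\pm$, and $\Tr$ for the trace of an operator.
The following facts hold for any $C^\infty$ family of Dolbeault operators and Hermitian metrics on $V$
\cite[Chapters 2 and 9]{BGV}.
\begin{enumerate}
\item[(H1)] For $u>0$, the integral kernel of $e^{-u\Delta_\pm}$ is smooth in all variables, including the
parameters. Its derivative in a parameter direction $v$ is given by Duhamel's formula
$$
v(e^{-u\Delta_\pm})=-\int_0^ue^{-s\Delta_\pm}(v\Delta_\pm)e^{-(u-s)\Delta_\pm}\,ds .
$$
\item[(H2)] As $u\to0$, its value at $(x,x)$ is $(2\pi u)^{-1}\Id+b_\pm(x)+O(u)$, where $b_\pm(x)$ is determined
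by the germ at $x$ of the Hermitian holomorphic bundle.
\item[(H3)] If $\dim\ker\Delta_+$ is constant, then $\Tr(e^{-u\Delta_\pm}-\Pi_\pm)$ decays exponentially as
$u\to\infty$.
\end{enumerate}
The estimates in (H2) and (H3) are locally uniform, and they persist after differentiation in the parameters.

For the metrics $h_E$, \emph{the coefficients $b_\pm$ are scalar functions which do not depend on $E$}. Indeed,
write $\nu=\overline\partial\partial\varphi$ on a disc in $X$. Then $e^{-\varphi}h_E$ is flat, so over the disc
every $(E,h_E)$ is isomorphic to ${\mathcal O}^{\oplus r}$ with $e^\varphi$ times the standard metric. We shall
not need the values of $b_\pm$.

\subsection{A choice of gauge}

Take holomorphic coordinates $t=(t_i)$ centered at a point of $\cM$. Write
$h_{E_t}=h_{E_0}(H_t\,\cdot\,,\cdot)$ and $P_t=P_0+\alpha_t$, and let $\dagger$ denote the conjugate transpose
for $h_{E_0}$. The Chern connections $B_t=B_{E_t}$ are
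\begin{equation}\label{chern}
B_t=P_0+\alpha_t+H_t^{-1}\circ(B_0^{1,0}-\alpha_t^\dagger)\circ H_t .
\end{equation}

\begin{lemma}\label{gauge}
We may arrange that $\det H_t(x_0)=1$ and
$$
H_t=\Id+\sum t_i\overline t_j\,k_{ij}+O(|t|^3),\qquad\text{with }\ \tr k_{ij}=0\ \text{ on }X .
$$
\end{lemma}

\begin{proof}
Let $g_t$ be the part of the second order Taylor polynomial of $H_t$ that does not involve $\overline t$.
Replace $P_t$ by $g_tP_tg_t^{-1}$ and $H_t$ by $(g_t^\dagger)^{-1}H_tg_t^{-1}$, and then divide $H_t$ by
$(\det H_t(x_0))^{1/r}$. This gives the stated expansion, with $\tr k_{ij}(x_0)=0$. Since $B_t$ and $B_0$ have
the same curvature, the $1$--form
$$
\tr(B_t-B_0)=\tr\alpha_t-\overline{\tr\alpha_t}+\partial\log\det H_t
$$
on $X$ is closed. Its coefficient of $t_i\overline t_j$ is $\partial\tr k_{ij}$. So $\tr k_{ij}$ is harmonic on
$X$, hence constant, hence zero.
\end{proof}

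\subsection{The curvature}

\begin{proposition}\label{curv}
The curvature $\overline\partial\partial\log\|\sigma\|^2$ of $\gamma$ is $2r\cdot\omega$.
\end{proposition}

\begin{proof}
By continuity it suffices to work on the dense open subset of $\cM$ where $\dim H^0(X,E)$ is locally constant.
Center the coordinates at a point of this subset, and apply Lemma \ref{gauge}. By \eqref{chern},
$B_t=B_0+\alpha_t-\alpha_t^\dagger+O(|t|^2)$, so $\omega$ has type $(1,1)$ at the origin. It is therefore
enough to compare the two forms on each complex line through the origin. So let $t$ be a single variable, and
write
$$
P_t=P+ta+O(t^2),\qquad H_t=\Id+|t|^2k+O(|t|^3),\qquad
\delta=\frac{\partial^2}{\partial t\,\partial\overline t}\Big|_{t=0}.
$$
Adjoints, $\Delta_\pm$ and $\Pi_\pm$ refer to $t=0$, and $\Delta_t$ is the Laplacian on sections of $E_t$.
Regarding $a$ as a bundle map from $V$ to $V\otimes\overline{K}_X$, put
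$$
\|a\|^2=\int_X\tr(a^*a)\,d\mathrm{vol}=\sqrt{-1}\int_X\tr(a^\dagger\wedge a).
$$
On the pair $(\partial/\partial t,\partial/\partial\overline t)$ at the origin, $\omega$ takes the value
$\langle a,-a^\dagger\rangle=\|a\|^2/4\pi$, and the curvature takes the value $-\delta\log\|\sigma\|^2$. Let $W_t$
be the product of the Gram determinants of holomorphic frames of $H^0(X,E_t)$ and of $H^1(X,E_t)^*$. Since
$\det H_t(x_0)=1$, we can take $\|\sigma\|^2=(\det'\Delta_t/W_t)^r$. Thus we must show that
\begin{equation}\label{goal}
\delta\log{\det}'\Delta_t=\delta\log W_t-\frac{\|a\|^2}{2\pi}.
\end{equation}
The two terms on the right will be the limits, at $\infty$ and at $0$, of
$$
I(u)=\int_0^u\Tr\bigl(ae^{-s\Delta_+}a^*e^{-(u-s)\Delta_-}\bigr)\,ds
+\Tr(ke^{-u\Delta_+})-\Tr(ke^{-u\Delta_-}).
$$

\medskip
\noindent\emph{Step 1: $\delta\log\det'\Delta_t=\int_0^\infty I'(u)\,du$.}
Put $T_t(u)=\Tr e^{-u\Delta_t}-\Tr e^{-u\Delta_0}$. As $b_+$ is independent of $t$, this function and its
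$t$--derivatives are $O(u)$ at $0$. They decay exponentially at $\infty$. Hence
$\zeta_t(z)-\zeta_0(z)=\Gamma(z)^{-1}\int_0^\infty T_t(u)u^{z-1}du$ near $z=0$, and
$$
\delta\log{\det}'\Delta_t=-\int_0^\infty\delta T_t(u)\,\frac{du}{u}.
$$
In $\Delta_t=H_t^{-1}P_t^*H_tP_t$, the coefficients of $t$, $\overline t$ and $|t|^2$ are $P^*a$, $a^*P$ and
$a^*a+P^*kP-k\Delta_+$. By (H1) we have $\partial_tT_t=-u\Tr((\partial_t\Delta_t)e^{-u\Delta_t})$. Differentiate
this in $\overline t$, using (H1) again, the cyclicity of the trace, and
$Pe^{-s\Delta_+}P^*=\Delta_-e^{-s\Delta_-}$. The result is
\begin{align*}
-\frac{\delta T_t(u)}{u}={}&\Tr(ae^{-u\Delta_+}a^*)
-\int_0^u\Tr\bigl(ae^{-s\Delta_+}a^*\Delta_-e^{-(u-s)\Delta_-}\bigr)\,ds\\
&-\Tr(k\Delta_+e^{-u\Delta_+})+\Tr(k\Delta_-e^{-u\Delta_-}),
\end{align*}
and the right side is $I'(u)$.

\medskip
\noindent\emph{Step 2: $I(\infty)=\delta\log W_t$.}
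Let $G$ be the inverse of $P:(\ker P)^\perp\to(\ker P^*)^\perp$, extended by zero on $\ker P^*$. Take an
orthonormal basis $(e_j)$ of $\ker P$, and the holomorphic frame $(e_j(t))$ of $\ker P_t$ with
$\Pi_+e_j(t)=e_j$. Differentiating $P_te_j(t)=0$ gives
$$
\Pi_-a\Pi_+=0\qquad\text{and}\qquad e_j'(0)=-Gae_j .
$$
Since $e_j(t)-e_j$ is orthogonal to $\ker P$, the Gram matrix of this frame has entries
$$
(e_i,e_j)+|t|^2\bigl((Gae_i,Gae_j)+(ke_i,e_j)\bigr)+O(|t|^3).
$$
The space $H^1(X,E_t)^*$ is the kernel of the transpose of $P_t$, with the dual metric. So the same computation
applies to it, with $a,G,\Pi_+,k$ replaced by the transposes of $a,G,\Pi_-,-k$. In terms of Hilbert--Schmidt
norms, we get
\begin{equation}\label{gram}
\delta\log W_t=\|Ga\Pi_+\|^2_{\rm HS}+\|\Pi_-aG\|^2_{\rm HS}+\Tr(k\Pi_+)-\Tr(k\Pi_-).
\end{equation}

As $u\to\infty$, the last two terms of $I(u)$ tend to the last two terms of \eqref{gram}. In the integral, write
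each heat operator as $\Pi_\pm$ plus a remainder. The term with two projections is zero, because
$\Pi_-a\Pi_+=0$. The term with two remainders tends to zero by (H3), because $s$ or $u-s$ is at least $u/2$. The
two mixed terms tend to the first two terms of \eqref{gram}, because
$$
\int_0^\infty(e^{-s\Delta_-}-\Pi_-)\,ds=G^*G,\qquad\int_0^\infty(e^{-s\Delta_+}-\Pi_+)\,ds=GG^* .
$$

\medskip
\noindent\emph{Step 3: $I(0^+)=\|a\|^2/2\pi$.}
Since $\tr k=0$ and $b_\pm$ are scalar, (H2) gives $\Tr(ke^{-u\Delta_\pm})=O(u)$. The Laplacians $\Delta_\pm$
have the same scalar principal symbol, so $C=\Delta_-a-a\Delta_+$ has order at most one. By the elliptic estimate
and the spectral theorem, $Ce^{-y\Delta_+}$ has operator norm $O(y^{-1/2})$ for small $y>0$. Hence, in operator
norm,
$$
ae^{-s\Delta_+}-e^{-s\Delta_-}a=\int_0^se^{-(s-y)\Delta_-}Ce^{-y\Delta_+}\,dy=O(s^{1/2}).
$$
In the integrand of $I(u)$, use this to move the heat operator with the smaller time past $a$. The other heat
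operator has time at least $u/2$, hence trace norm $O(u^{-1})$. So, up to an error $O(u^{-1/2})$ which is uniform
in $s$, the integrand is $\Tr(aa^*e^{-u\Delta_-})$ for $s\leq u/2$, and $\Tr(a^*ae^{-u\Delta_+})$ for
$s\geq u/2$. By (H2), both traces are $\|a\|^2/(2\pi u)+O(1)$. Thus $I(u)=\|a\|^2/2\pi+O(u^{1/2})$.

\medskip
The three steps together give \eqref{goal}.
\end{proof}

\section{The symplectic isomorphism of torsors}

The following statement combines Proposition 2.3 and Theorem 3.1 of \cite{BH1}.

\begin{theorem}\label{main}
Exactly one map $F:\cC\to\Conn(\cL)$ satisfies the following conditions:
\begin{enumerate}
\item $F$ commutes with the projections to $\cM$,
\item $F\circ\beta=\gamma$, and
\item $F(y+\eta)=F(y)+2r\cdot\eta$ for all $y\in\cC$ and $\eta\in T^*_{\phi(y)}\cM$.
\end{enumerate}
This map is biholomorphic, and $F^*\Omega_\cL=2r\cdot\Omega_\cC$.
\end{theorem}

\begin{proof}
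The three conditions say that $F=\gamma\circ\phi+2r\cdot\theta$, with $\theta$ as in \eqref{theta}. This map is a
diffeomorphism. In the identification of Section \ref{det} given by a holomorphic frame $\sigma$ of $\cL$,
$$
F^*\Lambda=\phi^*\partial\log\|\sigma\|^2+2r\cdot\lambda .
$$
Take the exterior derivative. By Proposition \ref{curv} and Lemma \ref{split},
$$
F^*\Omega_\cL=2r\cdot(\phi^*\omega+d\lambda)=2r\cdot\Omega_\cC .
$$

Now let $v$ be a tangent vector to $\cC$ of type $(0,1)$. It lies in the kernel of the $(2,0)$--form
$\Omega_\cC$. As $dF$ is surjective, $dF(v)$ lies in the kernel of $\Omega_\cL$, which by \eqref{liou} consists of
the vectors of type $(0,1)$. So the diffeomorphism $F$ is holomorphic, and hence biholomorphic.
\end{proof}

\begin{remark}\label{norm}
The constant in the theorem depends on the normalization of the pairing which defines Serre duality and
$\Omega_\cC$. The factor in \eqref{pair}, which is not displayed in \cite{BH1}, is the one that produces the
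constant $2r$ stated there. If the pairing is multiplied by $c\in{\mathbb C}^*$, then $F$ is unchanged, and $2r$
becomes $2r/c$ in both places in Theorem \ref{main}.
\end{remark}

\section{Tyurin families and framed bundles}

\subsection{Pullback of the isomorphism}

Let $Z$ be a complex manifold and $f:Z\to\cM$ a holomorphic map. Let $\cC(Z)$ be the quotient of
$T^*Z\times_Zf^*\cC$ by the relation
\begin{equation}\label{rel}
(\xi,\,y)\sim(\xi-(df)^*\eta,\,y+\eta),\qquad\eta\in f^*T^*\cM .
\end{equation}
Translation of $\xi$ makes it a holomorphic $T^*Z$--torsor. Pullback of connections gives a holomorphic map
$\iota:f^*\Conn(\cL)\to\Conn(f^*\cL)$, with $\iota(\nabla+\eta)=\iota(\nabla)+(df)^*\eta$.

\begin{corollary}\label{pull}
The formula $F_Z[\xi,y]=\iota(F(y))+2r\cdot\xi$ defines a biholomorphism
$$
F_Z:\cC(Z)\longrightarrow\Conn(f^*\cL)
$$
over $Z$, which turns translation by $\xi$ into translation by $2r\cdot\xi$. The form
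$\Omega_Z=\frac1{2r}F_Z^*\Omega_{f^*\cL}$ is holomorphic symplectic, and the fibers of $\cC(Z)\to Z$ are
Lagrangian for it. For a local holomorphic section $s$ of $\cC(Z)$ and a holomorphic $1$--form $\xi$, we have
$(s+\xi)^*\Omega_Z=s^*\Omega_Z+d\xi$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the formula respects \eqref{rel} and is holomorphic. It has the stated effect on
translations, so it is an affine isomorphism on each fiber, and hence a biholomorphism. The assertions about
$\Omega_Z$ are read off from \eqref{liou}.
\end{proof}

\subsection{Tyurin families}

Fix a holomorphic bundle ${\mathcal E}_0$ on $X$ of rank $r$ and degree $d+d_0$. Let ${\mathcal Q}_s$ be the
smooth variety of those torsion quotients of ${\mathcal E}_0$ of degree $d_0$ whose kernel is stable, and let
$f:{\mathcal Q}_s\to\cM$ send a quotient to its kernel. Then $f^*\cL$ is the determinant line bundle of this
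Tyurin family, and $\cC({\mathcal Q}_s)$ is by definition the torsor considered in \cite{BH1}. So Corollary
\ref{pull} gives \cite[Theorem 4.1 and Lemma 4.2]{BH1}.

\subsection{Framed bundles and meromorphic connections}

Let $\mathbb S$ be a nonzero effective divisor on $X$, and take $x_0$ in its support. Let $\mathcal N$ be the
moduli space of bundles $E\in\cM$ with a trivialization over $\mathbb S$, and $f:{\mathcal N}\to\cM$ the
forgetful map. The cotangent spaces of $\mathcal N$ are $H^0(X,\End(E)\otimes K_X({\mathbb S}))$, and $(df)^*$ is
the inclusion of $H^0(X,\End(E)\otimes K_X)$. The framed bundles equipped with a meromorphic connection
$E\to E\otimes K_X({\mathbb S})$ form a holomorphic $T^*{\mathcal N}$--torsor $\mathcal D$. The map
$$
\cC({\mathcal N})\longrightarrow{\mathcal D},\qquad[\xi,(E,D)]\longmapsto(E,D+\xi),
$$
which keeps the framing, respects \eqref{rel} and commutes with translations. It is therefore an isomorphism of
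holomorphic torsors, and Corollary \ref{pull} gives \cite[Theorem 5.1 and Corollary 5.2]{BH1}.

Finally, let $Z={\mathcal Q}_s\times_\cM{\mathcal N}$ be the framed Tyurin family, with projection
$f':Z\to{\mathcal N}$. The torsor attached to it in \cite{BH1} is obtained from $\mathcal D$ and $f'$ by the
construction \eqref{rel}. The map $[\xi',[\xi,y]]\mapsto[\xi'+(df')^*\xi,\,y]$ identifies this torsor with
$\cC(Z)$. Hence Corollary \ref{pull} also gives \cite[Theorem 6.1 and Corollary 6.2]{BH1}.

\begin{thebibliography}{BDV}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces,
\textit{Philos. Trans. Roy. Soc. London Ser. A} \textbf{308} (1983), 523--615.

\bibitem[BB]{BB} D. Ben-Zvi and I. Biswas, Theta functions and Szeg\H{o} kernels, arXiv:math/0211441.

\bibitem[BGV]{BGV} N. Berline, E. Getzler and M. Vergne, \textit{Heat kernels and Dirac operators},
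Grundlehren Math. Wiss. 298, Springer, Berlin, 1992.

\bibitem[BF]{BF} J.-M. Bismut and D. S. Freed, The analysis of elliptic families. I. Metrics and connections on
determinant bundles, \textit{Comm. Math. Phys.} \textbf{106} (1986), 159--176.

\bibitem[BGS]{BGS} J.-M. Bismut, H. Gillet and C. Soul\'e, Analytic torsion and holomorphic determinant bundles.
III. Quillen metrics on holomorphic determinants, \textit{Comm. Math. Phys.} \textbf{115} (1988), 301--351.

\bibitem[BH1]{BH1} I. Biswas and J. Hurtubise, Meromorphic connections, determinant line bundles and the Tyurin
parametrization, arXiv:1907.00133.

\bibitem[BH2]{BH2} I. Biswas and J. Hurtubise, A canonical connection on bundles on Riemann surfaces and Quillen
connection on the theta bundle, arXiv:2102.00624.

\bibitem[BH3]{BH3} I. Biswas and J. Hurtubise, Torsors over moduli spaces of vector bundles over curves of fixed
determinant, arXiv:2507.05690.

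\bibitem[BR]{BR} I. Biswas and N. Raghavendra, Curvature of the determinant bundle and the K\"ahler form over the
moduli of parabolic bundles for a family of pointed curves, \textit{Asian J. Math.} \textbf{2} (1998), 303--324.

\bibitem[BDV]{BDV} F. Bogomolov, R. Deev and M. Verbitsky, Sections of Lagrangian fibrations on holomorphically
symplectic manifolds and degenerate twistorial deformations, arXiv:2011.00469.

\bibitem[Do]{Do} S. K. Donaldson, A new proof of a theorem of Narasimhan and Seshadri,
\textit{J. Differential Geom.} \textbf{18} (1983), 269--277.

\bibitem[Go]{Go} W. M. Goldman, The symplectic nature of fundamental groups of surfaces,
\textit{Adv. Math.} \textbf{54} (1984), 200--225.

\bibitem[Hu]{Hu} T. Hu, Simpson's closedness conjecture in arbitrary rank, arXiv:2610.03542.

\bibitem[Ko]{Ko} S. Kobayashi, \textit{Differential geometry of complex vector bundles},
Princeton University Press, Princeton, 1987.

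\bibitem[Lo]{Lo} B. Loustau, The complex symplectic geometry of the deformation space of complex projective
structures, \textit{Geom. Topol.} \textbf{19} (2015), 1737--1775.

\bibitem[Ma]{Ma} J. Martens, The determinant of cohomology and moduli of $\lambda$-connections,
arXiv:2412.02898.

\bibitem[NS]{NS} M. S. Narasimhan and C. S. Seshadri, Stable and unitary vector bundles on a compact Riemann
surface, \textit{Ann. of Math.} \textbf{82} (1965), 540--567.

\bibitem[Qu]{Qu} D. Quillen, Determinants of Cauchy--Riemann operators over a Riemann surface,
\textit{Funct. Anal. Appl.} \textbf{19} (1985), 31--34.

\bibitem[Ta]{Ta} L. A. Takhtajan, Goldman form, flat connections and stable vector bundles, arXiv:2105.03745.

\bibitem[ZT]{ZT} P. G. Zograf and L. A. Takhtadzhyan, On the geometry of moduli spaces of vector bundles over a
Riemann surface, \textit{Math. USSR-Izv.} \textbf{35} (1990), 83--100.

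\end{thebibliography}

\end{document}
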